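\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{subsection}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\O{\mathcal O}
\def\CC{\mathcal C}
\def\la{\lambda}
\def\ga{\gamma}
\def\eps{\varepsilon}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fn{\mathfrak n}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}
\def\rad{\operatorname{rad}}
\def\gr{\operatorname{gr}}
\def\op{\operatorname{op}}

\begin{document}
\title[Category $\O$ for the Virasoro algebra]
{Category $\O$ for the Virasoro algebra: Path bases and Koszulity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the quasi-hereditary algebra of a finite block of Category $\O$ for the Virasoro algebra, or of a finite truncation or quotient of an infinite block. Boe, Nakano and Wiesner proved that $\gr A$ and the homological dual $A^!$ are Koszul, and that $(A^!)^!\cong \gr A$. We give a short proof, by showing that the embeddings of Verma modules provide $A$ with a basis of Poincar\'e--Birkhoff--Witt type. The same basis gives the Kazhdan--Lusztig theory of these blocks and the extensions of Verma and simple modules by simple modules.
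\end{abstract}

\maketitle

\section{Introduction}

A block of the Category $\O$ of Bernstein, Gelfand and Gelfand \cite{BGG} is the module category of a finite-dimensional algebra, which Beilinson, Ginzburg and Soergel \cite{BGS} showed by geometric methods to be Koszul. In other highest weight categories no grading may be in sight. One then studies two graded substitutes for the underlying algebra $A$: the algebra $\gr A$ defined by the radical filtration, and the Yoneda algebra $A^!$ of the simple modules. Cline, Parshall and Scott \cite{CPS93,CPS94,CPS97} found parity conditions on $\Ext$-groups which force both to be Koszul.

Boe, Nakano and Wiesner \cite{BNW} carried out this program for the Virasoro algebra. Their main theorem \cite[\S5.1]{BNW} says that $A^!$ and $\gr A$ are Koszul and that $(A^!)^!\cong\gr A$, for every finite block and every finite truncation or quotient of an infinite block. They begin with the description of Verma modules by Feigin and Fuchs \cite{FF}, construct BGG resolutions, and compute $\fn^+$-cohomology. The answer is transported through several categories and used to verify a parity condition for the powers of the radical of each Verma module. The theorem is then deduced from \cite{CPS94,CPS97}. Among later related results are the geometric description of Virasoro representations by Dhillon and Raskin \cite{DhR}, and Sauerwein's proof \cite{Sau}, from an explicit presentation, that the algebras of Soergel modules for finite dihedral groups are Koszul.

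In this paper we go directly from the theorem of Feigin and Fuchs to the algebra $A$. It has a basis of paths which first ascend and then descend in the weight poset. Our main observation is that these paths can be chosen so that they are recognized by their subpaths of length two, and so that every other path is a combination of larger ones in a length-lexicographic order. This follows from the shape of the poset, and no coefficient in any relation has to be known. A single leading-term argument in the cobar complex then shows both that $\gr A$ is Koszul and that $A^!\cong(\gr A)^!$. Apart from the theorem of Feigin and Fuchs, we quote only the standard highest weight structure of the blocks and classical Koszul duality. We use no BGG resolutions, Lie algebra cohomology, comparison of $\Ext$-groups between categories, or abstract Kazhdan--Lusztig theory to prove the main theorem.

The techniques have earlier sources. Bases of quasi-hereditary algebras built from left and right standard modules appear in the work of Du and Rui \cite{DuR}. Pu\v{c}inskait\.{e} \cite[Thm.\ 3.2]{Puc} obtained a basis of ascending--descending paths for her $1$-quasi-hereditary algebras, and Proposition \ref{SS:basis} is a version of that result under different hypotheses. The leading-term argument is Priddy's proof that PBW algebras are Koszul \cite[\S5]{Pri}, applied here to an ungraded algebra as well. The comparison of $A$ with $\gr A$ through a filtered cobar complex occurs in Positselski and Vishik \cite[\S3]{PV}. We prove what we use from these four sources.

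The proof of the main theorem consists of Sections \ref{S:paths} and \ref{S:KL}. Section \ref{S:ext} recovers the $\Ext$-computations of \cite{BNW} by counting paths.

\section{Notation and Preliminaries}

\subsection{The Virasoro Algebra}\label{SS:FF}
The Lie algebra $\fg$ has a $\C$-basis consisting of a central element $z$ and elements $d_j$ for $j\in\Z$, with
$$[d_j,d_k]=(j-k)d_{j+k}+\tfrac{1}{12}\delta_{j,-k}(j^3-j)z.$$
Put $\fh=\C d_0\oplus\C z$ and $\fn^+=\bigoplus_{j>0}\C d_j$. The objects of $\O$ are the finitely generated $\fg$-modules on which $\fh$ acts semisimply and $\fn^+$ acts locally finitely. Write $M(\la)$ for the Verma module of highest weight $\la\in\fh^*$ and $L(\la)$ for its simple quotient. Write $\la\preceq\mu$ if $[M(\mu):L(\la)]\neq0$. The \emph{blocks} are the connected components of this poset; we use the same word for the corresponding summands of $\O$.

\begin{thm}[Feigin--Fuchs \cite{FF}; see also {\cite[Chs.\ 5, 6]{IK}}]
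Each block has a greatest or a least element. It carries a function $l$, whose image is an interval of $\Z$, such that
\begin{equation}\label{E:order}
\la\prec\mu \iff l(\la)>l(\mu).
\end{equation}
If $\la\preceq\mu$, then $M(\la)$ embeds in $M(\mu)$ and $[M(\mu):L(\la)]=1$. Every submodule of a Verma module is a sum of at most two Verma modules.
\end{thm}

We call the fibers of $l$ \emph{levels}. By the same classification, either the block is a chain, or it is infinite and every level except that of the greatest or least element has two elements. Blocks of the second kind are called \emph{thick}, and infinite chains are called \emph{thin}. The distinction matters only in Section \ref{S:ext}.

\subsection{Truncated and Quotient Categories}\label{SS:cat}
For $\mu\in\fh^*$, let $\tilde\O(\mu)$ be the category of weight modules with finite-dimensional weight spaces on which $z$ acts by $\mu(z)$ and $d_0$ has eigenvalues in $\mu(d_0)+\Z_{\ge0}$. The restricted dual, twisted by the anti-involution $d_j\mapsto d_{-j}$, is a duality $D$ on $\tilde\O(\mu)$ that fixes the simple modules. Each simple module $L(\la)$ in $\tilde\O(\mu)$ has a projective cover $P(\la)$ there. It has a finite filtration by the Verma modules of $\tilde\O(\mu)$, with $M(\la)$ on top, in which $M(\ga)$ occurs $[M(\ga):L(\la)]$ times. This is BGG reciprocity, due in this setting to Rocha-Caridi and Wallach \cite{RCW}.

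As in \cite{BNW}, we consider the following categories $\CC$ with finite weight poset $\Lambda$.
\begin{itemize}
\item \emph{Truncations.} Here $\Lambda$ is a finite ideal in a block with a least element, for instance a whole finite block. The category $\CC$ consists of the modules in $\O$ whose composition factors have highest weights in $\Lambda$. We choose $\mu$ with $\CC\subseteq\tilde\O(\mu)$.
\item \emph{Quotients.} Here $\Lambda$ is a finite coideal in a block with greatest element $\mu$. Put $P=\bigoplus_{\la\in\Lambda}P(\la)$. The category $\CC$ consists of the finite-dimensional $\End(P)^{\op}$-modules. The exact functor $F=\Hom(P,-)$ identifies $\CC$ with the quotient of $\tilde\O(\mu)$ by the modules having no subquotient $L(\la)$ with $\la\in\Lambda$. For $\la\in\Lambda$ we abbreviate $FM(\la)$ and $FL(\la)$ to $M(\la)$ and $L(\la)$.
\end{itemize}
These are the two usual operations on highest weight categories \cite[Thm.\ 3.5]{CPS88}. In a truncation, the projective cover of $L(\la)$ is the quotient of $P(\la)$ obtained by removing the factors $M(\ga)$ with $\ga\notin\Lambda$. In a quotient it is $FP(\la)$. Since $D$ preserves composition multiplicities, it induces a duality on $\CC$ in both cases.

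Identify $\CC$ with the category of finite-dimensional left modules over a basic finite-dimensional algebra $A$, with primitive orthogonal idempotents $e_\la$ for $\la\in\Lambda$. Put $S=\bigoplus\C e_\la$ and $J=\rad A$, so that $A=S\oplus J$. The facts recalled so far give the following.
\begin{itemize}
\item[(H1)] If $\la\preceq\ga$, then $\dim e_\la M(\ga)=1$ and $M(\la)$ embeds in $M(\ga)$. Otherwise $e_\la M(\ga)=0$.
\item[(H2)] There is a surjection $Ae_\la\to M(\la)$ whose kernel is filtered by the modules $M(\ga)$ with $\la\prec\ga\in\Lambda$, each occurring once.
\end{itemize}
The functor $N\mapsto\Hom_\C(DN,\C)$ is an equivalence from left to right $A$-modules which preserves the labels of the simple modules. So there are right modules $M'(\la)$ satisfying the mirror images of (H1) and (H2). Let $v_\la\in M(\la)$ and $v'_\la\in M'(\la)$ be the images of $e_\la$.

\section{Path Bases and the Cobar Complex}\label{S:paths}

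\subsection{Normal Paths}\label{SS:basis}
Fix a total order $<$ on $\Lambda$ refining $\prec$, and call the largest element of each level of $\Lambda$ \emph{marked}. A \emph{path} of length $|p|=m\ge0$ is a sequence $p=(\la_0,\dots,\la_m)$ in $\Lambda$ along which $l$ changes by $\pm1$ at each step. The words ascending and descending refer to $\prec$, reading from left to right. We write $pq$ for the concatenation of two paths when $p$ ends where $q$ begins.

An interior position $i$, where $0<i<m$, is \emph{good} if either
\begin{itemize}
\item it is a peak, that is, $\la_{i-1}\prec\la_i\succ\la_{i+1}$; or
\item $(\la_{i-1},\la_i,\la_{i+1})$ is monotone and $\la_i$ is marked.
\end{itemize}
The other interior positions are \emph{bad}; in particular every valley is bad. A path is \emph{normal} if it has no bad position, and \emph{critical} if it has no good position. A normal path ascends from some $\la$ to some $\ga$ and then descends to some $\nu$, and each of the two legs (which may be trivial) uses the marked element at every intermediate level. By \eqref{E:order}, normal paths correspond bijectively to triples $\la\preceq\ga\succeq\nu$ in $\Lambda$.

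For $\la\prec\ga$ on adjacent levels, (H1) and its mirror image allow us to choose
$$x_{\la\ga}\in e_\la Ae_\ga \ \text{ with } x_{\la\ga}v_\ga\ne0,
\qquad x_{\ga\la}\in e_\ga Ae_\la \ \text{ with } v'_\ga x_{\ga\la}\neq0.$$
These elements lie in $J$. For a path $p$ put $x_p=x_{\la_0\la_1}\cdots x_{\la_{m-1}\la_m}$, with $x_{(\la)}=e_\la$.

\begin{prop}
The elements $x_p$ with $p$ normal form a basis of $A$.
\end{prop}

\begin{proof}
We first claim that $x_pv_\ga\ne0$ for every ascending path $p$ ending at $\ga$. This is clear if $|p|=0$. Otherwise write $p=p'\,(\la,\ga)$. Since $e_\la M(\ga)$ is a line, there is an embedding $\iota\colon M(\la)\to M(\ga)$ with $\iota(v_\la)=x_{\la\ga}v_\ga$. Then $x_pv_\ga=\iota(x_{p'}v_\la)\ne0$ by induction on $|p|$. It follows from (H1) that
\begin{equation}\label{E:Mbasis}
\{x_pv_\ga \mid p \text{ normal, ascending, ending at }\ga\}\ \text{ is a basis of } M(\ga).
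\end{equation}

Let $I_\ga=\sum_{\mu\succ\ga}Ae_\mu A$. By (H2), the kernel of $Ae_\ga\to M(\ga)$ lies in $I_\ga$. So $Ae_\ga$ is spanned modulo $I_\ga$ by the $x_p$ in \eqref{E:Mbasis}. Symmetrically, $e_\ga A$ is spanned modulo $I_\ga$ by the $x_q$ with $q$ normal and descending from $\ga$. Hence $Ae_\ga A$ is spanned modulo $I_\ga$ by the products $x_px_q=x_{pq}$, and each such $pq$ is normal. By descending induction on $\ga$, the normal paths span $A$. Finally, (H1) and (H2) give
$$\dim A=\sum_{\la}\sum_{\ga\succeq\la}\dim M(\ga)=\#\{(\la,\ga,\nu)\mid\la\preceq\ga\succeq\nu\},$$
which is the number of normal paths.
\end{proof}

In particular, the normal paths of positive length give a basis of $J$.

\subsection{Straightening}\label{SS:straight}
Order all paths first by length and then lexicographically with respect to $<$. Each path has finitely many predecessors. Replacing a subpath by a larger one with the same endpoints makes the whole path larger.

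\begin{prop}
If $p$ is not normal, then $x_p$ is a linear combination of elements $x_q$, where $q$ is normal, has the same endpoints as $p$, and satisfies $q>p$.
\end{prop}

\begin{proof}
Suppose first that $p=(\la,\mu,\nu)$. Since $x_p\in e_\la Je_\nu$, its expansion in the basis involves only normal paths $q$ of positive length from $\la$ to $\nu$. These have even length, because $l(\la)-l(\nu)$ is even. If $|q|>2$, then $q>p$. Otherwise $q=(\la,\ga,\nu)$. If $p$ is a valley, then $q$ is a peak, and so $\ga\succ\mu$. If $p$ is monotone, then $\ga$ is the marked element on the level of the unmarked element $\mu$. In both cases $\ga>\mu$, and hence $q>p$.

In general, apply this to a subpath of length two centered at a bad position. This expresses $x_p$ in terms of larger paths with the same endpoints. Since $J$ is nilpotent, $x_q=0$ for all but finitely many paths $q$, so descending induction on $p$ completes the proof.
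\end{proof}

Straightening never shortens a path. Therefore $J^k$ has as a basis the $x_p$ with $p$ normal and $|p|\ge k$, and the normal paths also index a homogeneous basis of $\gr A=\bigoplus_k J^k/J^{k+1}$. For composable normal paths $a,b$, write
$$x_ax_b=\sum_{r\text{ normal}}c_{a,b}^r\,x_r.$$
The structure constants of $\gr A$ are obtained by keeping the terms with $|r|=|ab|$. By the proposition,
\begin{equation}\label{E:const}
c_{a,b}^r=1 \ \text{ if } ab=r,\qquad c_{a,b}^r=0\ \text{ if } ab>r.
\end{equation}

\subsection{The Cobar Complex}\label{SS:cobar}
All tensor products are taken over $S$. As a left module, $A/J\cong S$ is the sum of the simple modules, and the \emph{homological dual} of $A$ is the Yoneda algebra $A^!=\Ext_A^\bullet(S,S)$. The reduced bar resolution $A\otimes J^{\otimes\bullet}\to S$ identifies $A^!$ with the cohomology of the differential graded algebra
$$K=\bigoplus_{n\ge0}K^n,\qquad K^n=\Hom_\C(J^{\otimes n},\C).$$
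The space $K^n$ has a basis of \emph{symbols} $[p_1|\cdots|p_n]$, dual to the tensors $x_{p_1}\otimes\cdots\otimes x_{p_n}$, where the $p_i$ are composable normal paths of positive length. In degree $0$ there is one symbol for each trivial path. The product is concatenation of symbols, and
\begin{equation}\label{E:diff}
\partial[p_1|\cdots|p_n]=\sum_{i=1}^n(-1)^i\sum_{|a|,|b|>0}c_{a,b}^{p_i}\,[p_1|\cdots|p_{i-1}|a|b|p_{i+1}|\cdots|p_n].
\end{equation}
Likewise $(\gr A)^!$ is the cohomology of the same algebra $K$ for the differential $\bar\partial$ which keeps only the terms with $|ab|=|p_i|$. Let $\partial_0$ keep only the terms with $ab=p_i$.

The \emph{underlying path} of $[p_1|\cdots|p_n]$ is $p_1\cdots p_n$; its length is at least $n$. Let $K_p$ be the span of the symbols with underlying path $p$, and put $K_{\le m}=\bigoplus_{|p|\le m}K_p$. By \eqref{E:const},
\begin{equation}\label{E:triang}
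\partial_0K_p\subseteq K_p,\qquad
(\partial-\partial_0)K_p\subseteq\bigoplus_{q<p}K_q,\qquad
(\bar\partial-\partial_0)K_p\subseteq\bigoplus_{q<p}K_q.
\end{equation}

\begin{lem}[A]
If $p$ is critical, then $K_p$ is one-dimensional and lies in degree $|p|$. Otherwise the complex $(K_p,\partial_0)$ is acyclic.
\end{lem}

\begin{proof}
We may assume $|p|>0$. A symbol in $K_p$ is obtained by cutting $p$ at a set of interior positions $j_1<\dots<j_{n-1}$. The only restriction is that every bad position be cut. This proves the first assertion. Identify the symbol with $\eps_{j_1}\wedge\dots\wedge\eps_{j_{n-1}}$ in an exterior algebra with one generator $\eps_j$ for each interior position. Then $\partial_0$ is left multiplication by $-\sum_j\eps_j$. If $j$ is good, then the contraction $h$ dual to $\eps_j$ preserves $K_p$, and $h\partial_0+\partial_0h=-1$.
\end{proof}

\begin{lem}[B]
Let $m\ge n$, and let $f\in K^n$ satisfy $\partial f\in K_{\le m}$. Then $f\in K^n_{\le m}+\partial K^{n-1}$. The same holds with $\bar\partial$ in place of $\partial$.
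\end{lem}

\begin{proof}
Suppose $f\notin K_{\le m}$. Let $p$ be the largest path for which the component $f_p\in K_p$ is nonzero, so that $|p|>m$. By \eqref{E:triang}, $\partial_0f_p$ is the $p$-component of $\partial f$, which is zero. Since $|p|\ne n$, Lemma (A) gives $g\in K_p^{n-1}$ with $f_p=\partial_0g$. Now $f-\partial g$ satisfies the same hypothesis as $f$ and involves only paths smaller than $p$. We conclude by induction on $p$. The argument for $\bar\partial$ is identical.
\end{proof}

\section{Extensions}\label{S:ext}

\subsection{Counting Critical Paths}\label{SS:ext}
Let $k_n(\la,\nu)$ be the number of descending critical paths of length $n$ from $\nu$ to $\la$. Such a path uses an unmarked element at each intermediate level. There is exactly one such element in a thick block, and there is none in a chain. Hence
$$k_n(\la,\nu)=\begin{cases}
1&\text{if $\la\preceq\nu$, $\ l(\la)-l(\nu)=n$, and the block is thick or $n\le1$;}\\
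0&\text{otherwise.}
\end{cases}$$

\begin{thm}
For $\la,\nu\in\Lambda$ and $n\ge0$,
\begin{itemize}
\item[(a)] $\dim\Ext^n_\CC(L(\la),L(\nu))=\sum_{\ga\in\Lambda}\sum_{i+j=n}k_i(\ga,\la)\,k_j(\ga,\nu)$;
\item[(b)] $\dim\Ext^n_\CC(M(\la),L(\nu))=k_n(\la,\nu)$.
\end{itemize}
Both groups vanish unless $n\equiv l(\la)-l(\nu)\pmod 2$.
\end{thm}

\begin{proof}
For $N\in\CC$, the bar resolution shows that $\Ext^\bullet_\CC(N,L(\nu))$ is the cohomology of $\Hom_\C(e_\nu J^{\otimes\bullet}\otimes N,\C)$.

(a) For $N=L(\la)$ this complex is the sum of the $K_p$ over the paths $p$ from $\nu$ to $\la$. By \eqref{E:triang}, the order on paths filters it by subcomplexes with successive quotients $(K_p,\partial_0)$, and the filtration is finite in each degree. By Lemma \ref{SS:cobar}(A), each critical $p$ contributes one dimension of cohomology to these quotients, in degree $|p|$, and the other paths contribute nothing. All these degrees are congruent to $l(\la)-l(\nu)$ modulo $2$, so all connecting homomorphisms vanish. The required dimension is thus the number of critical paths of length $n$ from $\nu$ to $\la$. Peaks are good and valleys are bad, so such a path consists of a descending critical path from $\nu$ to some $\ga$, followed by an ascending critical path from $\ga$ to $\la$.

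(b) For $N=M(\la)$, the basis \eqref{E:Mbasis} gives symbols $[p_1|\cdots|p_n|q]$ in degree $n$, where $q$ is a normal ascending path ending at $\la$, possibly trivial. If a normal path $r$ ending at $\la$ is not ascending, then its last step descends, and $x_rv_\la=0$ by (H1). With Proposition \ref{SS:straight}, this shows that the differential is again the signed sum over all ways of adding a cut, plus terms with smaller underlying path.

For an underlying path $p$ of length $m>0$, the cuts now form a subset of $\{1,\dots,m\}$, where a cut at $m$ means that $q$ is trivial. The compulsory cuts are the bad interior positions, together with $m$ if the last step of $p$ descends. If some cut is optional, the contraction in the proof of Lemma \ref{SS:cobar}(A) applies. The remaining paths, including the trivial one when $\la=\nu$, are exactly the descending critical paths. Each contributes one dimension in degree $|p|$, and we conclude by parity as in (a).
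\end{proof}

\subsection{Infinite Blocks}
Theorem \ref{SS:ext} also holds when $\CC$ is a whole infinite block of $\O$ with a greatest element. Indeed, the modules $P(\ga)$ are Noetherian by Theorem \ref{SS:FF}, so $N=M(\la)$ or $L(\la)$ has a resolution by finite sums of them. Choose a finite coideal containing $\la$, $\nu$, the labels occurring in the first $n+2$ terms of this resolution, and the finitely many $\ga$ contributing to the sum in (a). The functor $F$ turns these terms into the beginning of a projective resolution of $FN$, without changing their spaces of maps to $L(\nu)$. So $\Ext^n(N,L(\nu))$ can be computed in the quotient category.

\section{Kazhdan--Lusztig Theories and Koszulity}\label{S:KL}

\subsection{}
Let $\CC$ again be as in Section \ref{SS:cat}. To say that $\CC$ has a \emph{Kazhdan--Lusztig theory} with respect to $l$ \cite{CPS93} is to say that $\Ext^n_\CC(M(\la),L(\nu))$ and $\Ext^n_\CC(L(\nu),DM(\la))$ vanish unless $n\equiv l(\la)-l(\nu)\pmod2$. This holds by Theorem \ref{SS:ext}(b) and duality, although we shall not need it.

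Let $B=\bigoplus_{i\ge0}B_i$ be a graded algebra with finite-dimensional components and with $B_0$ semisimple, and put $B^!=\Ext^\bullet_B(B_0,B_0)$. One calls $B$ \emph{Koszul} if, for each $n$, the graded $\Ext$-group $\Ext^n_B(B_0,B_0)$ is concentrated in internal degree $n$. Classical Koszul duality states that if $B$ is Koszul, then $B^!$ is Koszul and $(B^!)^!\cong B$ as graded algebras \cite[Thm.\ 1.2.5]{BGS}.

\begin{thm}[{\cite[\S5.1]{BNW}}]
Let $A$ be the basic algebra of a finite block of $\O$, of a finite truncation of an infinite block with a least element, or of a finite quotient of an infinite block with a greatest element. Then
\begin{itemize}
\item[(a)] $A^!$ is Koszul;
\item[(b)] $\gr A$ is Koszul;
\item[(c)] $(A^!)^!\cong\gr A$.
\end{itemize}
\end{thm}

\begin{proof}
Put
$$T=\bigoplus_nK^n_{\le n},\qquad U=\bigoplus_nK^n_{\le n+1}.$$
Thus $T$ is the subalgebra of $K$ spanned by the symbols all of whose entries have length one. The maps $\partial$ and $\bar\partial$ do not increase the length of the underlying path, and $\partial-\bar\partial$ strictly decreases it. Since $K^{n+1}_{\le n}=0$, we obtain
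$$\partial T=\bar\partial T=0,\qquad \partial U\subseteq T,\qquad \partial|_U=\bar\partial|_U.$$

Consider the homomorphism of graded algebras $T\to\operatorname{H}^\bullet(K,\partial)=A^!$. It is surjective, by Lemma \ref{SS:cobar}(B) applied to cocycles with $m=n$. Its kernel $T\cap\partial K$ equals $\partial U$, by the same lemma with $m=n+1$. Both statements hold equally for $\bar\partial$. Therefore
\begin{equation}\label{E:iso}
A^!\cong T/\partial U=T/\bar\partial U\cong(\gr A)^!
\end{equation}
as graded algebras.

In the cobar complex of $\gr A$, the internal degree of a symbol is the length of its underlying path. Every class in $\operatorname{H}^n(K,\bar\partial)$ is represented in $T$, and so has internal degree $n$. This proves (b). Parts (a) and (c) follow from \eqref{E:iso} and Koszul duality for $B=\gr A$.
\end{proof}

\begin{rems}
1. Critical paths have bounded length, so $A^!$ is finite-dimensional, as the definition of Koszulity in \cite{BNW} requires.

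2. The sizes of the levels played no role in the proof. The theorem holds for any basic finite-dimensional $\C$-algebra which satisfies (H1), (H2) and their mirror images, and whose poset satisfies \eqref{E:order} with $l(\Lambda)$ an interval.

3. Theorem \ref{SS:ext} agrees with \cite[\S\S4.1, 4.3]{BNW} except in one case. For a thin block with $n=2$ and $|l(\la)-l(\nu)|=2$, the formula printed in \S4.3 of the arXiv version gives $\dim\Ext^2(L(\la),L(\nu))=1$. The value is $0$, which is also what the proof given there yields.

4. The question raised in \cite{BNW} of whether $A\cong\gr A$ for thick blocks is not settled by this argument. The terms of length greater than two in the straightening relations do not affect \eqref{E:iso}, and for that reason we did not have to determine them.
\end{rems}

\end{document}
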